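\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bd}{\partial_\infty\Omega}

\title{Holomorphic maps with large images and slow growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Chen and Wang on holomorphic maps
from a pseudoconvex domain $\Omega\subset\C^n$ to $\C^m$ which have controlled
growth and for which every boundary point is a Casorati-Weierstrass point or a
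Picard point. One map serves for both theorems. It is obtained from a
$\bar\partial$-problem at a single point and Baire's theorem. The exponential
bounds of Chen and Wang can be replaced by any bound which grows faster than
all polynomials in the inverse boundary distance, and this condition is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Near an essential singularity, a holomorphic function of one variable has dense
image (Casorati-Weierstrass) and misses at most one value (Picard). On a
pseudoconvex domain $\Omega\subset\C^n$ one may look for functions which behave
in this way at all boundary points at once, and ask how fast they must grow.
Growth is measured in terms of
$$
\rho(z):=\min\left\{{\rm dist}(z,\C^n\setminus\Omega),\,(1+|z|^2)^{-1/2}\right\},
$$
which is denoted by $\hat\delta$ in \cite{ChenWang}. If one only wants a
function which extends across no boundary point, then polynomial growth in
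$1/\rho$ suffices (see \cite{JarnickiPflug}).

Let $\bd$ be $\partial\Omega$ if $\Omega$ is bounded, and
$\partial\Omega\cup\{\infty\}$ otherwise. A neighborhood of $\infty$ is a set
containing $\{|z|>R\}$ for some $R$. We write $B(q,r)$ for the open ball with
center $q$ and radius $r$, and $\C_\infty$ for the Riemann sphere.

\begin{definition}[cf. \cite{ChenWang}]
Let $F\in\cO(\Omega,\C^m)$ and $p\in\bd$. We call $p$ a
\emph{Casorati-Weierstrass point} of $F$ if $F(\Omega\cap U)$ is dense in
$(\C_\infty)^m$ for each neighborhood $U$ of $p$. We call $p$ a \emph{Picard
point} of $F$ if, for each such $U$ and each nonconstant $g\in\cO(\C^m)$, all
complex numbers but at most one are attained infinitely often by $g\circ F$ on
$\Omega\cap U$.
\end{definition}

For $m=1$, the choice $g(w)=w$ gives the usual Picard property. The following
statement collects Theorems 1.1 and 1.2 of \cite{ChenWang}, together with the
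extension of the latter to maps in \S 8 of the arXiv version.

\begin{theorem}[Chen-Wang]\label{th:CW}
Let $\Omega\subset\C^n$ be a pseudoconvex domain and $m\ge1$. Put $\alpha_0=2$
if $\Omega$ is bounded and $\alpha_0=6$ otherwise.
\begin{enumerate}
\item There is $F\in\cO(\Omega,\C^m)$ with $|F|\le C_1e^{C_2\rho^{-\alpha_0}}$
such that all points of $\bd$ are Casorati-Weierstrass points of $F$.
\item For each $\alpha>\alpha_0$ there is $F\in\cO(\Omega,\C^m)$ with
$|F|\le C_1e^{C_2\rho^{-\alpha}}$ such that all points of $\bd$ are Picard
points of $F$.
\end{enumerate}
\end{theorem}

The original proof solves interpolation problems on infinite sequences, using
weights whose curvature absorbs the infinitely many poles. For (1), the
sequence comes from a Whitney decomposition of $\Omega$. For (2), it is placed
in disjoint inner balls with control of the Kobayashi distance, and the
conclusion is drawn from Hahn's Lindel\"of principle for normal functions. We
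give a proof which needs none of these tools, and which yields more.

\begin{theorem}\label{th:main}
Let $\Omega\subset\C^n$ be a pseudoconvex domain and $m\ge1$. Let
$W:[1,\infty)\to(0,\infty)$ be a continuous function such that
\begin{equation}\label{eq:W}
\lim_{s\to\infty}W(s)/s^k=\infty\quad\text{for every }k\ge 1.
\end{equation}
Then there is $F\in\cO(\Omega,\C^m)$ with $|F|\le W(1/\rho)$ which has the
following properties for every $p\in\bd$ and every neighborhood $U$ of $p$.
\begin{enumerate}
\item For each polynomial map $P:\C^n\to\C^m$ and each $\varepsilon>0$, there
is a closed ball $\overline{B(q,r)}\subset\Omega\cap U$ such that
$$
\max_{|\zeta|\le1}|F(q+r\zeta)-P(\zeta)|<\varepsilon .
$$
\item $p$ is a Casorati-Weierstrass point of $F$.
\item $g\circ F(\Omega\cap U)=g(\C^m)$ for each $g\in\cO(\C^m)$, and $p$ is a
Picard point of $F$.
\end{enumerate}
\end{theorem}

Taking $W(s)=e^{s^\alpha}$, we obtain both parts of Theorem \ref{th:CW}, with
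\emph{any} exponent $\alpha>0$. This settles the question of the optimal
exponent raised in \cite[\S 1]{ChenWang}. Condition \eqref{eq:W} cannot be
weakened, even for bounded domains (Proposition \ref{pr:sharp}).

The idea is to work with maps of polynomial growth in $1/\rho$. For $q$ near
the boundary, H\"ormander's $L^2$ estimate gives a function $h$ with $h(q)=1$
which is of size $\rho(q)$ in a polynomially weighted norm. If $F$ and $Q$ have
polynomial growth and $k$ is large, then $F+h^k(Q-F)$ is close to $Q$ on a tiny
ball around $q$, and close to $F$ in the norm defined by $W$. Baire's theorem
then gives (1). Properties (2) and (3) follow by choosing $P$ constant and
affine, respectively.

Several of these ideas are known in other settings. Category arguments for wild
boundary behavior go back to Kierst and Szpilrajn \cite{KierstSzpilrajn}; see
\cite{GrosseErdmann} for a survey, and \cite{CharpentierKosinski} for
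pseudoconvex domains without growth conditions. Property (1) is a version of
the defining property of Luh's holomorphic monsters \cite{Luh}. For
$\Omega=\C^n$, maps which satisfy (1) and have arbitrarily slow transcendental
growth are due to Du\u{\i}os Ruis \cite{DuiosRuis} when $n=1$ (see also
\cite{ChanShapiro}) and to Guo and Xie \cite{GuoXie} in general. Baire's theorem
was applied in weighted spaces, with a dense subspace of tame functions, by Chan
and Shapiro \cite{ChanShapiro} on $\C$ and by Bayart \cite{Bayart} on the ball.
Damping by a high power of a peak-like function is also an old device; for a
related use in one variable, see \cite[\S 2.3]{GuoXie}. Finally, the logarithmic
pole in Lemma \ref{le:peak} is the standard trick of H\"ormander and Bombieri
(cf. \cite[Theorem 4.4.4]{Hormander}), which is used in \cite{ChenWang} as well.

\section{Preliminaries}

Let $\Omega\subset\C^n$ be a pseudoconvex domain. The function $-\log\rho$ is
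plurisubharmonic (psh), being the maximum of
$-\log{\rm dist}(z,\C^n\setminus\Omega)$ and $\frac12\log(1+|z|^2)$ (only the
latter occurs if $\Omega=\C^n$). We have $0<\rho\le1$, and $\rho(q)\to0$ when
$q$ tends to a point of $\bd$. Since $\rho$ is $1$-Lipschitz,
\begin{equation}\label{eq:local}
\rho(q)/2\le\rho\le2\rho(q)\quad\text{on }B(q,\rho(q)/2)\subset\Omega .
\end{equation}
Moreover, for $z,q\in\Omega$,
\begin{equation}\label{eq:global}
1+|z|^2\le\frac1{\rho(z)^{2}},\qquad
|z-q|\le\frac1{\rho(z)}+\frac1{\rho(q)}\le\frac{2}{\rho(q)\rho(z)} .
\end{equation}
The only existence theorem we use is the following.

\begin{theorem}[{H\"ormander \cite[Theorem 4.4.2]{Hormander}}]\label{th:H}
Let $\varphi$ be psh on a pseudoconvex domain $\Omega\subset\C^n$, and let $v$
be a $\bar\partial$-closed $(0,1)$-form with
$\int_\Omega|v|^2e^{-\varphi}<\infty$. Then there is
$u\in L^2_{\rm loc}(\Omega)$ with $\bar\partial u=v$ and
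$$
\int_\Omega|u|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int_\Omega|v|^2e^{-\varphi}.
$$
\end{theorem}

From now on we put $a=3n+4$. The letter $C$ denotes positive constants which
may change from line to line, but \emph{never depend on the point $q$}.

\begin{lemma}\label{le:peak}
For each $q\in\Omega$ there is $h\in\cO(\Omega)$ such that $h(q)=1$ and
$$
|h|\le C\rho(q)\,\rho^{-a}\quad\text{on }\Omega .
$$
\end{lemma}

\begin{proof}
Put $t=\rho(q)$. Choose a smooth function $0\le\chi\le1$ with compact support
in $B(q,t/2)$, such that $\chi=1$ on $B(q,t/4)$ and $|\bar\partial\chi|\le C/t$.
Apply Theorem \ref{th:H} with $v=\bar\partial\chi$ and
$\varphi=2n\log|z-q|-(2n+4)\log\rho$. By \eqref{eq:local}, we get a solution of
$\bar\partial u=\bar\partial\chi$ with
$$
\int_\Omega\frac{|u|^2\rho^{2n+4}}{|z-q|^{2n}(1+|z|^2)^2}
\le\int_{t/4\le|z-q|\le t/2}\frac{|\bar\partial\chi|^2\rho^{2n+4}}{|z-q|^{2n}}
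\le Ct^{2n+2}.
$$
The function $h=\chi-u$ is holomorphic, so $u$ is continuous. As $|z-q|^{-2n}$
is not integrable near $q$, we have $u(q)=0$, that is, $h(q)=1$.

By \eqref{eq:global}, the integrand on the left is at least
$(t/2)^{2n}|u|^2\rho^{4n+8}$. Since also $\int_\Omega\chi^2\le Ct^{2n}\le Ct^2$,
it follows that $\int_\Omega|h|^2\rho^{4n+8}\le Ct^2$. The sub-mean-value
inequality on $B(z,\rho(z)/2)$ and \eqref{eq:local} now give
$|h(z)|^2\rho(z)^{6n+8}\le Ct^2$.
\end{proof}

Let $\cA$ be the vector space of all $F\in\cO(\Omega,\C^m)$ such that
$\rho^N|F|$ is bounded for some $N$. The main step is to modify such a map near
one point.

\begin{proposition}\label{pr:modify}
Let $F\in\cA$ and let $P:\C^n\to\C^m$ be a polynomial map. There are constants
$C$ and $M$ with the following property. For each $q\in\Omega$ with
$t:=\rho(q)<1/2$, there are $F_q\in\cA$ and $0<r<t/2$ such that
\begin{enumerate}
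\item $|F_q-F|\le Ct\rho^{-M}$ on $\Omega$;
\item $|F_q(q+r\zeta)-P(\zeta)|\le Ct$ for $|\zeta|\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an integer $N\ge1$ with $\deg P\le N$ and $|F|\le C\rho^{-N}$, and put
$k=N(a+N+2)+1$. Given $q$, take $h$ from Lemma \ref{le:peak} and define
$$
r=t^{a+N+1},\qquad Q(z)=P\Big(\frac{z-q}{r}\Big),\qquad F_q=F+h^k(Q-F).
$$

(1) By \eqref{eq:global}, $|Q|\le C(1+|z-q|/r)^N\le C(rt\rho)^{-N}$. Hence
$$
|Q-F|\le C(rt\rho)^{-N}=Ct^{1-k}\rho^{-N}.
$$
Multiplying by $|h|^k\le Ct^k\rho^{-ak}$, we get (1) with $M=ak+N$. In
particular, $F_q\in\cA$.

(2) On $B(q,t/2)$ we have $|h-1|\le Ct^{1-a}$, by Lemma \ref{le:peak} and
\eqref{eq:local}. Since $h(q)=1$, the Schwarz lemma gives
$|h-1|\le Ct^{-a}r=Ct^{N+1}$ on $\overline{B(q,r)}$. On this ball we therefore
have $|1-h^k|\le Ct^{N+1}$. We also have $|Q|\le C$ and $|F|\le Ct^{-N}$ there,
so that
$$
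|F_q-Q|=|1-h^k|\,|F-Q|\le Ct\quad\text{on }\overline{B(q,r)}.
$$
This is (2).
\end{proof}

\section{Casorati-Weierstrass points}

\begin{proof}[Proof of Theorem \ref{th:main}, (1) and (2)]
The maps $F\in\cO(\Omega,\C^m)$ with
$$
\|F\|:=\sup_\Omega\frac{|F|}{W(1/\rho)}<\infty
$$
form a Banach space, in which convergence implies locally uniform convergence.
By \eqref{eq:W}, the function $\rho^{-M}/W(1/\rho)$ is bounded for every $M$.
Thus this space contains $\cA$. Let $X$ be the closure of $\cA$ in it.

Let $\cU$ be the countable family consisting of the open balls with rational
center and radius which meet $\partial\Omega$ and, if $\Omega$ is unbounded, of
the sets $\{|z|>l\}$, $l=1,2,\dots$. For $U\in\cU$, a polynomial map $P$ with
coefficients in ${\mathbb Q}+i{\mathbb Q}$, and an integer $j\ge1$, let
$G(U,P,j)$ be the set of all $F\in X$ such that
$$
\max_{|\zeta|\le1}|F(q+r\zeta)-P(\zeta)|<1/j
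\quad\text{for some }\overline{B(q,r)}\subset\Omega\cap U .
$$
This set is open in $X$. To see that it is dense, let $F\in\cA$, and let
$q\in\Omega$ tend to a point of $\bd$ of which $U$ is a neighborhood. Then
$t=\rho(q)\to0$. By Proposition \ref{pr:modify}, $\|F_q-F\|\le Ct\to0$, and
$F_q\in G(U,P,j)$ from some stage on.

By Baire's theorem, the intersection of the countably many sets $G(U,P,j)$ is
dense in $X$, so it contains a map $F$ with $\|F\|\le1$. Every neighborhood of
a point of $\bd$ contains a member of $\cU$, and on the closed unit ball every
polynomial map is a uniform limit of ones with coefficients in
${\mathbb Q}+i{\mathbb Q}$. Hence $F$ satisfies (1).

Applying (1) to constant maps $P$, we see that $F(\Omega\cap U)$ is dense in
$\C^m$, and so in $(\C_\infty)^m$. This proves (2).
\end{proof}

\section{Picard points}

\begin{proof}[Proof of Theorem \ref{th:main}, (3)]
Let $F$ satisfy (1). We may assume that $g$ is nonconstant. Given $w\in\C^m$,
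choose $w'$ with $g(w')\ne g(w)$. Then
$$
\gamma(\lambda):=g\big(w+\lambda(w'-w)\big)
$$
is a nonconstant entire function of one variable with $\gamma(0)=g(w)$. Apply
(1) to $P(\zeta)=w+\zeta_1(w'-w)$, and put $e_1=(1,0,\dots,0)$. We obtain balls
$\overline{B(q_j,r_j)}\subset\Omega\cap U$ such that the functions
$$
\lambda\mapsto g\circ F(q_j+r_j\lambda e_1)
$$
converge to $\gamma$ uniformly on the unit disc $\D$. By Hurwitz's theorem,
they take the value $g(w)$ for large $j$. Thus
$g\circ F(\Omega\cap U)=g(\C^m)$.

Since $U$ can be shrunk to $p$, and $p\notin\Omega$, each of these values is
attained infinitely often. Finally, $g(\C^m)$ contains $\gamma(\C)$, which omits
at most one number by Picard's little theorem. So $p$ is a Picard point of $F$.
\end{proof}

This completes the proofs of Theorems \ref{th:main} and \ref{th:CW}. For $m=1$
there is no exceptional value: the choice $g(w)=w$ gives $F(\Omega\cap U)=\C$.

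\begin{remark}
More generally, $F(\Omega\cap U)=\C^m$ whenever $m\le n$. Indeed, given
$w\in\C^m$, apply (1) with $P(\zeta)=w+(\zeta_1,\dots,\zeta_m)$ and
$\varepsilon=1$. Then $\xi\mapsto w+\xi-F(q+r(\xi,0))$ maps the closed unit ball
of $\C^m$ into itself. It has a fixed point $\xi$ by Brouwer's theorem, and
$F(q+r(\xi,0))=w$. Without growth conditions, surjective holomorphic maps
$\Omega\to\C^m$ are provided by a general theorem of Forstneri\v{c}
\cite{Forstneric}.
\end{remark}

\section{A remark on the growth order}

It is noted in \cite{ChenWang} that polynomial growth is not enough when
$\Omega=\C$. The same obstruction shows that \eqref{eq:W} is exactly the right
condition, in every dimension and already for bounded domains.

\begin{proposition}\label{pr:sharp}
Let $\Omega=(\D\setminus\{0\})\times\D^{n-1}$, and let
$W:[1,\infty)\to(0,\infty)$ be a function for which \eqref{eq:W} fails. If
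$F\in\cO(\Omega,\C^m)$ and $|F|\le W(1/\rho)$, then some point of
$\partial\Omega$ is neither a Casorati-Weierstrass point nor a Picard point
of $F$.
\end{proposition}

\begin{proof}
There are $k$ and a sequence $s_j\to\infty$ with $W(s_j)\le Cs_j^k$. Write
$z=(z_1,z')$, and let $f=\sum_{l\in{\mathbb Z}}c_l(z')z_1^l$ be the first
component of $F$. If $|z_1|<1/2$ and $|z'|<1/2$, then $\rho(z)=|z_1|$. Cauchy's
estimates on the circles $|z_1|=1/s_j$ give $|c_{-l}(z')|\le Cs_j^{k-l}$ for
$|z'|<1/2$ and large $j$, so $c_{-l}\equiv0$ for $l>k$. Hence $f$ either extends
holomorphically to $\D^n$ or has a pole along $\{z_1=0\}$. In both cases $f$ has
a limit in $\C_\infty$ at some boundary point $(0,z')$, and this point has
neither of the two properties.
\end{proof}

\end{document}
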